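# An explicit formula for the Ellis semigroup of a bijective substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellendonk and Yassawi determined the Ellis semigroup of a primitive aperiodic bijective substitution shift. We give a short proof that uses only compactness and elementary group theory. Solving a first-order recursion puts coordinates on the shift. Every element of the semigroup, other than a power of the shift, then has a simple form: read the coordinates at one end of the sequence, apply an element of an explicit group, and rebuild a sequence. The proof treats all heights at once. It also shows that the structure group always splits over the odometer, which was left open when the generalised height exceeds the classical height.

## 1. The result

### Setting

Let $\theta(a)=\theta_0(a)\cdots\theta_{\ell-1}(a)$ be a primitive substitution on a finite alphabet $\mathcal A$. Assume it is *bijective*: each $\theta_j$ is a permutation of $\mathcal A$. Let $X\subset\mathcal A^{\mathbb Z}$ be the set of sequences each of whose finite subwords occurs in some $\theta^k(a)$, and let $\sigma$ be the left shift. Assume that $\theta$ is *aperiodic*: $X$ has no $\sigma$-periodic point. Replacing $\theta$ by a power does not change $X$, so, as in [KY1], we assume
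$$\theta_0=\theta_{\ell-1}=1 .$$

The *Ellis semigroup* $E$ is the closure of $\{\sigma^n:n\in\mathbb Z\}$ in $X^X$ for pointwise convergence. Let $\pi:X\to\mathbb Z_\ell$ be the usual factor map onto the $\ell$-adic integers; we construct it in Lemma 1. Put $E^{fib}=\{f\in E:\pi f=\pi\}$.

The finite data are those of [KY1]:
$$G=\langle\theta_0,\dots,\theta_{\ell-1}\rangle,\qquad I=\{\theta_j\theta_{j-1}^{-1}:0<j<\ell\}.$$
Fix $g\in I$, and let $N$ be the normal closure in $G$ of $\{gi^{-1}:i\in I\}$. The set $I$ generates $G$ and lies in $gN$, so $G/N$ is cyclic, generated by $gN$. Its order $h$ is the *generalised height*.

### The model

Let
$$K=\{\phi:\mathbb Z_\ell\to G\ :\ \phi(z+1)=g\phi(z)g^{-1}\text{ for all }z,\text{ and }\phi(z)N\text{ is independent of }z\}.$$
This is a compact group under pointwise multiplication. Define $\deg\phi\in\mathbb Z/h\mathbb Z$ by $\phi(z)\in g^{\deg\phi}N$, and let $K_k$ be the set of elements of degree $k$.

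Let $W$ be the group of permutations of $Y=\mathbb Z_\ell\times\mathcal A$ of the form
$$[y,\phi]:(z,a)\mapsto(z+y,\ \phi(z)a),\qquad y\in\mathbb Z_\ell,\ \phi\in K .$$
We identify $\phi$ with $[0,\phi]$. The translations $[y,1]$ normalise $K$, so
$$W=K\rtimes\mathbb Z_\ell .$$

For $y\in\mathbb Z_\ell$ and $\nu\in N$, let $\delta_y(\nu)\in K_0$ take the value $g^n\nu g^{-n}$ at $y+n$ for $n\in\mathbb Z$, and the value $1$ off $y+\mathbb Z$. Put
$$A_{+,i}=1,\qquad A_{-,i}=\delta_0(gi^{-1})\qquad(i\in I).$$
Note that $A_{\pm,g}=1$. The Rees matrix semigroup $M[W]=M[W;I,\{\pm\};A]$ is the set $I\times W\times\{\pm\}$ with product
$$(i,w,\varepsilon)(i',w',\varepsilon')=(i,\ wA_{\varepsilon,i'}w',\ \varepsilon').$$
We give its subsemigroup $M[K]=I\times K\times\{\pm\}$ the product topology. The finite semigroup $M[G]$ is defined in the same way, using the entries $A_{\varepsilon,i}(0)\in G$.

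**Theorem.**

**(a)** *$E$ is the disjoint union of $\{\sigma^n\}\cong\mathbb Z$ and its smallest ideal $\mathcal M$. There is a semigroup isomorphism*
$$\Psi:M[K\rtimes\mathbb Z_\ell;\,I,\{\pm\};A]\longrightarrow\mathcal M ,$$
*and $\pi\circ\Psi(i,[y,\phi],\varepsilon)=\pi+y$.*

**(b)** *$\Psi$ restricts to a topological isomorphism $M[K]\to E^{fib}\setminus\{\mathrm{Id}\}$. The restrictions of these maps to $\pi^{-1}(0)$ form a semigroup isomorphic to $M[G]$.*

**(c)** *Setting $\deg\sigma^n=n$ and $\deg\Psi(i,[y,\phi],\varepsilon)=\deg\phi$ defines a continuous homomorphism $E\to\mathbb Z/h\mathbb Z$. We have $K_0\cong N^{\mathbb Z_\ell/\mathbb Z}$ as topological groups. The set $K_1$ is nonempty, and $K_k=\mathfrak f^kK_0$ for every $\mathfrak f\in K_1$. The map $\deg:K\to\mathbb Z/h\mathbb Z$ splits, giving $K\cong K_0\rtimes\mathbb Z/h\mathbb Z$, if and only if $gN$ contains an element of order $h$.*

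### Previous work

Haddad and Johnson [HJ] computed the minimal idempotents for binary generalised Morse systems. Staynova [S] did so for a class of substitutions on larger alphabets. Barge computed the semigroup of the Thue–Morse shift, as reported in [KY1].

The general result is due to Kellendonk and Yassawi [KY1, Theorems 4.6, 4.12 and 4.22], with a corrigendum [KY2]. They obtain the structure group in (a) as an extension of $\mathbb Z_\ell$ by $K$. They state that it splits when $h$ equals the classical height of $\theta$, and leave the other cases open. They have since extended their computation to quasi-bijective substitutions [KY3, §6], starting from the same general structure theory. We consider only bijective substitutions.

### What is new

**A direct proof.** The proof in [KY1] studies proximality to find the smallest ideal, and applies the algebraic and topological Rees structure theorems. It computes the restriction to one fibre and then solves two extension problems. Nontrivial height requires a separately constructed grading and Dekking's description of the maximal equicontinuous factor [D].

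We use none of these tools. We write down $\Psi$ in formula (8), and prove two inclusions (Lemmas 3 and 4). No result from [KY1] or from the structure theory of semigroups is assumed.

**Unconditional splitting.** The structure group is $K\rtimes\mathbb Z_\ell$, with $\mathbb Z_\ell$ in degree $0$, whatever the classical height. This needs no extra argument, because in our coordinates the complement is the group of translations.

Some ideas are borrowed. Describing such shifts by a cocycle over the odometer is classical; see [Ke, LM]. Lemma 4 uses three devices from [KY1]: limits along $j\ell^k$, taking powers to obtain idempotents, and conjugating an element supported on one orbit to other orbits. The last of these is also used in [K].

## 2. Coordinates

For $z\in\mathbb Z_\ell\setminus\{0\}$, let $j$ be the lowest nonzero base-$\ell$ digit of $z$, and put
$$d(z)=\theta_j\theta_{j-1}^{-1}\in I .$$
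For $i\in I$, extend $d$ to a function $d_i$ on $\mathbb Z_\ell$ by setting $d_i(0)=i$. The function $d$ is locally constant, and $d_i(\ell z)=d_i(z)$.

The word $\theta^k(a)$ begins and ends with $a$, and
$$\theta^k(a)_n=d(n)\,\theta^k(a)_{n-1}\qquad(0<n<\ell^k).\tag{1}$$
To see this, use $\theta^k(a)_{\ell m+j}=\theta_j(\theta^{k-1}(a)_m)$. If $\ell\nmid n$, then (1) is the definition of $d$. If $\ell\mid n$, it follows by induction on $k$, because $\theta_0=\theta_{\ell-1}=1$.

For a net of integers $m$, write $m\to(y,i)$ if $m\to y$ in $\mathbb Z_\ell$, with $m\neq y$ and $d(m-y)=i$ throughout. In that case,
$$\text{for each }z\in\mathbb Z_\ell,\text{ eventually }z+m\ne0\text{ and }d(z+m)=d_i(z+y).\tag{2}$$
This holds by definition if $z=-y$, and by local constancy otherwise.

For all $y$, $i$ and $\varepsilon=\pm$, there is a sequence with $m\to(y,i)$ and $m\to\varepsilon\infty$. Indeed, choose a digit $j$ with $d(j)=i$, and take $m_k\equiv y+j\ell^k\pmod{\ell^{k+1}}$ with $\varepsilon m_k\ge k$.

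**Lemma 1.** *A sequence $x\in\mathcal A^{\mathbb Z}$ lies in $X$ if and only if there are $z\in\mathbb Z_\ell$ and $i\in I$ such that*
$$x_n=d_i(z+n)\,x_{n-1}\qquad\text{for all }n\in\mathbb Z.\tag{3}$$
*The number $z$ is determined by $x$; we call it $\pi(x)$. Moreover $|I|\ge2$.*

*Proof.* Let $x\in X$. Each word $x_{-k}\cdots x_k$ occurs in a substituted letter, say with $x_0$ in position $r_k$. By (1), $x_n=d(r_k+n)x_{n-1}$ for $|n|<k$. If $z$ is a limit point of $(r_k)$ in $\mathbb Z_\ell$, then (3) holds whenever $z+n\ne0$. At most one $n$ remains, and there (3) holds for a suitable $i\in I$.

Conversely, assume (3). Take a sequence $m\to(z,i)$ with $m\to+\infty$. By bijectivity, some word $\theta^k(a)$ of length greater than $2m$ has the letter $x_0$ in position $m$. By (1) and (2), on any fixed window around that position it eventually obeys the same recursion as $x$. So it agrees with $x$ on that window, and $x\in X$.

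For uniqueness, suppose that (3) holds for both $(z,i)$ and $(z+t,i')$, where $t\notin\ell^k\mathbb Z_\ell$. After shifting $x$, we may assume $z=\ell^kz'$. Put $x'_n=x_{\ell^kn}$. By (1) and the first recursion, $x=\theta^k(x')$, so $x_{\ell^kn-1}=x'_{n-1}$. At position $\ell^kn$ the two recursions therefore read
$$x'_n=d_i(z'+n)\,x'_{n-1}\qquad\text{and}\qquad x'_n=d(t)\,x'_{n-1}.$$
The first says that $x'\in X$, and the second that $x'$ is periodic. This is a contradiction.

Finally, if $|I|=1$ then all solutions of (3) are periodic. ∎

Clearly $\pi\sigma=\pi+1$. We also saw that $\pi(x)\in\ell^k\mathbb Z_\ell$ implies $x\in\theta^k(X)$. So $\pi$ is the usual map to the odometer.

We now solve (3). Choose a set $R\ni0$ of representatives for $\mathbb Z_\ell/\mathbb Z$. For $i\in I$, define $u_i:\mathbb Z_\ell\to G$ by
$$u_i=1\text{ on }R,\qquad u_i(z)=d_i(z)\,u_i(z-1)\,g^{-1},\tag{4}$$
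running the recursion in both directions along each coset of $\mathbb Z$. Since $d_i(z)\in gN$, **all values of $u_i$ lie in $N$**. This is the purpose of the factor $g^{-1}$.

Define $\iota_i:Y\to X$ by
$$\iota_i(z,a)_n=u_i(z+n)\,g^n a .\tag{5}$$
By (4), as $a$ varies these sequences are exactly the solutions of (3). Hence $X=\bigcup_i\iota_i(Y)$ and $\pi\iota_i(z,a)=z$. Also $\sigma\iota_i=\iota_i s$, where $s(z,a)=(z+1,ga)$ is a central element of $W$.

We will twice use the following immediate cancellation in $G$:
$$\begin{gathered}\text{if }\ u(z)=D\,u(z-1)g^{-1}\ \text{ and }\ v(z)=D\,v(z-1)g^{-1},\\ \text{then }\ \phi=u^{-1}v\ \text{ satisfies }\ \phi(z)=g\phi(z-1)g^{-1}.\end{gathered}\tag{6}$$

In (4), only the equation at $z=0$ depends on $i$. So $u_i=u_g$ away from the negative integers. We have $u_i(-1)=i^{-1}g$ and $u_g(-1)=1$, so (6) gives
$$u_g(n)^{-1}u_i(n)=g^n(gi^{-1})g^{-n}=A_{-,i}(n)\qquad(n<0).$$
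Thus, for either sign $\varepsilon$, the sequences $\iota_i(z,a)$ and $\iota_g(z,A_{\varepsilon,i}(z)a)$ agree near $\varepsilon\infty$.

We can therefore define $p_\varepsilon:X\to Y$ by letting $p_\varepsilon(x)$ be the pair $(\pi(x),a)$ for which $x$ agrees with $\iota_g(\pi(x),a)$ near $\varepsilon\infty$. The letter $a$ is unique by (5). We have shown that
$$p_\varepsilon\,\iota_i=A_{\varepsilon,i}.\tag{7}$$

The isomorphism of the theorem is
$$\boxed{\ \Psi(i,w,\varepsilon)=\iota_i\circ w\circ p_\varepsilon\ }\tag{8}$$

**Lemma 2.** *$\Psi:M[W]\to X^X$ is an injective homomorphism, and it is continuous on $M[K]$. Its image contains no power of $\sigma$.*

*Proof.* By (7), $\Psi$ is a homomorphism. If $f=\Psi(i,w,\varepsilon)$ and $i'\in I\setminus\{g\}$, then (7) also gives
$$p_+f\iota_g=w,\qquad p_-f\iota_g=A_{-,i}\,w,\qquad p_+f\iota_{i'}=w\,A_{\varepsilon,i'}.\tag{9}$$
These determine $w$, $i$ and $\varepsilon$ in turn.

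The point $\Psi(i,\phi,\varepsilon)(x)$ depends on $\phi\in K$ only through $\phi(\pi(x))$. This proves continuity.

By (7), the maps $\iota_i$ are distinct right inverses of $p_+$. There are at least two of them, so none is onto. Hence no $\Psi(i,w,\varepsilon)$ is onto. ∎

## 3. The two inclusions

**Lemma 3.** *Suppose that $\sigma^m\to f$ along a net with $m\to(y,i)$ and $m\to\varepsilon\infty$. Then $f=\Psi(i,[y,\phi],\varepsilon)$ for some $\phi\in K$. If all $m$ are congruent to $k$ modulo $h$, then $\deg\phi=k$.*

*Proof.* Pass to a subnet on which $m$ has a constant residue $k$ modulo $h$, and on which the limit
$$v(z)=\lim_m u_g(z+m)\,g^m$$
exists for every $z$. This is possible because $G^{\mathbb Z_\ell}$ is compact. All values of $v$ lie in $g^kN$. By (4) and (2),
$$v(z)=d_i(z+y)\,v(z-1)\,g^{-1}.$$
The function $z\mapsto u_i(z+y)$ satisfies the same recursion and takes values in $N$. So by (6), $\phi(z)=u_i(z+y)^{-1}v(z)$ defines an element of $K_k$.

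Let $x\in X$ and $p_\varepsilon(x)=(z,a)$. Since $m\to\varepsilon\infty$,
$$(fx)_n=\lim_m u_g(z+n+m)\,g^{m+n}a=v(z+n)\,g^na=u_i(z+y+n)\,g^n\phi(z)a .$$
That is, $fx=\iota_i(z+y,\phi(z)a)$. ∎

If $f\in E$ is not a power of $\sigma$, then $|m|\to\infty$ along any net with $\sigma^m\to f$. Some subnet satisfies the hypothesis of Lemma 3, because $\mathbb Z_\ell$ is compact and $I$ is finite. Hence
$$E\setminus\{\sigma^n:n\in\mathbb Z\}\subset\Psi(M[W]).$$

**Lemma 4.** $\Psi(M[W])\subset E$.

*Proof.* Let $S=\Psi^{-1}(E)$, a subsemigroup of $M[W]$. Applying Lemma 3 to cluster points in the compact space $E$ gives two facts.

1. For all $i,y,\varepsilon$, the set $S$ contains some $(i,[y,\phi],\varepsilon)$.
2. For $0<j<\ell$, the set $S$ contains some $(d(j),\phi,+)$ with $\phi\in K$ and $\phi(0)=\theta_j$.

For the first fact, use the sequences constructed after (2). For the second, take a cluster point $f=\Psi(d(j),\phi,+)$ of $(\sigma^{j\ell^k})_k$, and let $x=\iota_g(0,a)$. By (1), the right half of $x$ begins with $\theta^{k+1}(a)$, so $x_{j\ell^k}=\theta_j(a)$ for all $k$. Hence $\phi(0)a=(fx)_0=\theta_j(a)$.

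*Reduction to a subgroup of $W$.* Let $q=|G|$, so that $\phi^q=1$ for every $\phi\in K$. If $A_{\varepsilon,i}=1$, then $(i,\phi,\varepsilon)^q=(i,1,\varepsilon)$. So fact 1, with $y=0$, shows that $S$ contains every $(i,1,+)$ and also $(g,1,-)$. Since
$$(i,1,+)\,(i',w,\varepsilon')\,(g,1,\varepsilon)=(i,w,\varepsilon),$$
we have $S=I\times H\times\{\pm\}$ for some submonoid $H$ of $W$. It contains every $A_{-,i}$, because $(g,1,-)(i,1,+)=(g,A_{-,i},+)$.

By fact 1, $H$ maps onto $\mathbb Z_\ell$. So for $w\in H$ there is $w'\in H$ with $ww'\in K$. Then $(ww')^q=1$, so $w^{-1}\in H$. Thus $H$ is a group.

*The subgroup is all of $W$.* By fact 2, evaluation at $0$ maps $H\cap K$ onto $G$. Hence, for every $y\in\mathbb Z_\ell$ and $\gamma\in G$, the group $H$ contains some $w=[y,\phi]$ with $\phi(0)=\gamma$. It then contains
$$w\,A_{-,i}\,w^{-1}=\delta_y(\gamma\,gi^{-1}\gamma^{-1}).$$
By the definition of $N$, it follows that $H$ contains $\delta_y(\nu)$ for all $y$ and all $\nu\in N$.

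Finite products of these elements match any given element of $K_0$ on any finite set, so they are dense in $K_0$. The set $H\cap K$ is closed, because $E$ is closed and $\Psi$ is continuous on $M[K]$. Thus $H\supset K_0$. Since $H\cap K$ contains elements of every degree, $H\supset K$. Since $H$ maps onto $\mathbb Z_\ell$, we conclude that $H=W$. ∎

**Proof of the Theorem.**

(a) By Lemmas 2–4, $\Psi$ is an isomorphism from $M[W]$ onto $\mathcal M:=E\setminus\{\sigma^n:n\in\mathbb Z\}$. The formula for $\pi\circ\Psi$ is clear from (8). The set $\mathcal M$ is an ideal, since $\sigma$ is central in $E$ and $\sigma^n\Psi(i,w,\varepsilon)=\Psi(i,s^nw,\varepsilon)$. Any ideal of $E$ meets $\mathcal M$. It then contains $\mathcal M$, because
$$(i,w',+)\,(i',w,\varepsilon')\,(g,1,\varepsilon)=(i,w'w,\varepsilon).$$

(b) By (a), $E^{fib}\setminus\{\mathrm{Id}\}=\Psi(M[K])$. A continuous injection from a compact space to a Hausdorff space is a homeomorphism onto its image. The restriction of $\Psi(i,\phi,\varepsilon)$ to $\pi^{-1}(0)$ depends only on $(i,\phi(0),\varepsilon)$. It also determines this triple, by (9) restricted to $\{0\}\times\mathcal A$. Every value $\phi(0)\in G$ occurs, so these restrictions form a copy of $M[G]$.

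(c) The degree is a homomorphism, because the entries of $A$ have degree $0$ and $s$ has degree $1$. By Lemma 3, the closure of $\{\sigma^m:m\equiv k \bmod h\}$ consists of elements of degree $k$. These $h$ closed sets cover $E$, so the degree is continuous.

Restriction to $R$ identifies $K$, as a topological group, with the functions $R\to G$ whose values lie in a single coset of $N$. This gives the descriptions of $K_0$ and $K_k$. If $\gamma\in gN$ has order $h$, the element equal to $\gamma$ on $R$ has degree $1$ and order $h$, so $\deg$ splits. Conversely, if $\phi\in K_1$ and $\phi^h=1$, then $\phi(0)\in gN$ has order $h$. ∎

## 4. Comparison and consequences

**Notation in [KY1].** Our $G$, $I$, $N$, $K$, $K_0$ and $W$ correspond to $G_\theta$, $I_\theta$, $\overline\Gamma_\theta$, $\mathcal G_\theta^{fib}$, $\mathrm{Cov}(\overline\Gamma_\theta)$ and $\mathcal G_\theta$. The matrix $A$ is normalised at the minimal idempotent $e=\iota_gp_+$.

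**Height one.** If $M[G]$ is generated by its idempotents, as assumed in [KY1, Theorem 4.12], then $N=G$. Whenever $N=G$, the Theorem gives
$$E\setminus\mathbb Z\cong M[G^{\mathbb Z_\ell/\mathbb Z}\rtimes\mathbb Z_\ell;I,\{\pm\};A],\qquad E^{fib}\setminus\{\mathrm{Id}\}\cong M[G]\times G^{R\setminus\{0\}},$$
and the second isomorphism is topological.

The original statement also has a version of the second formula for all of $E^{fib}$, with $\mathrm{Id}$ adjoined to the factor $M[G]$. That version cannot hold, since $\mathrm{Id}$ is the only invertible element of $E^{fib}$. It rests on [KY1, Theorem 3.6], which was corrected in [KY2].

**The element of order $h$.** In [KY1, Theorem 4.22], the hypothesis for $K\cong K_0\rtimes\mathbb Z/h\mathbb Z$ is that $G$ contains an element of order $h$. The proof there takes this element to have degree $1$, as in (c), and that condition is needed.

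For example, take $\theta(a)=a\,(a+1)\,a$ on $\mathcal A=\mathbb Z/4\mathbb Z$. It is primitive. It is aperiodic because the allowed words $10$ and $30$ generate distinct fixed points with the same right half. Here $G=\mathbb Z/4\mathbb Z$ and $h=2$. The group $K$ is abelian of exponent $4$, while $K_0$ has exponent $2$. So $K\not\cong K_0\rtimes\mathbb Z/2\mathbb Z$, although $G$ has an element of order $2$.

**The case left open.** The substitution
$$a\mapsto abacaaa,\qquad b\mapsto babbbcb,\qquad c\mapsto cccacbc$$
has $G=S_3$, $N=A_3$, $h=2$ and classical height $1$. In [KY1, §6.2] it is left undecided whether its structure group splits over $\mathbb Z_7$. It does:
$$W\cong\bigl(A_3^{\mathbb Z_7/\mathbb Z}\rtimes\mathbb Z/2\mathbb Z\bigr)\rtimes\mathbb Z_7 .$$

When $h>1$, no splitting can be shift-equivariant, that is, send $1$ to $s$, as those of [KY1, Proposition 3.13] do. Indeed $1=\theta_{\ell-1}\in g^{\ell-1}N$, so $h$ divides $\ell-1$ and $h\mathbb Z_\ell=\mathbb Z_\ell$. Every homomorphism $\mathbb Z_\ell\to W$ therefore lands in degree $0$, whereas $s$ has degree $1$.

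**Automorphisms.** The application in [KY1, §5] also follows directly. The *virtual automorphism group* $V$ of Auslander and Glasner [AG], in the form used in [KY1], is the group of permutations of $eX$ that commute with $eEe$. Automorphisms of $(X,\sigma)$ commute with $E$, so they restrict to elements of $V$. Let $C$ be the centraliser of $G$ in the symmetric group of $\mathcal A$.

**Corollary** ([KY1, Corollary 5.11]; the description of $\mathrm{Aut}(X,\sigma)$ is due to [LM]). *Restriction is an isomorphism $\mathrm{Aut}(X,\sigma)\to V$, and both groups are isomorphic to $C\times\mathbb Z$.*

*Proof.* The map $\iota_g$ identifies the action of $W$ on $Y$ with that of $eEe$ on $eX$. Let $\psi$ be a permutation of $Y$ commuting with $W$. By primitivity $G$ is transitive on $\mathcal A$, so the $K$-orbits are the sets $\{z\}\times\mathcal A$. Since $\psi$ permutes these orbits and commutes with translations, $\psi(z,a)=(z+t,ca)$ for some $t\in\mathbb Z_\ell$ and some permutation $c$.

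Commuting with $K$ means that $c\,\phi(z)=\phi(z+t)\,c$ for all $\phi\in K$ and all $z$. Taking $z=0$ and $\phi=A_{-,i}$ with $i\ne g$ shows that $t\in\mathbb Z$. After multiplying $\psi$ by $s^{-t}$ we have $t=0$, and then $c\in C$.

Conversely, $s$ is induced by $\sigma$. Each $c\in C$, applied letter by letter, preserves (3), and so defines an automorphism inducing $(z,a)\mapsto(z,ca)$. Hence $V\cong C\times\mathbb Z$ and restriction is onto. It is injective because $eX$ is shift-invariant, and therefore dense in the minimal shift $X$. ∎

## References

Statement numbers in [KY1] refer to the arXiv version.

[AG] J. Auslander and E. Glasner, *On the virtual automorphism group of a minimal flow*, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2020.8.

[D] F. M. Dekking, *The spectrum of dynamical systems arising from substitutions of constant length*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 41 (1978), 221–239.

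[HJ] K. Haddad and A. Johnson, *Auslander systems*, Proc. Amer. Math. Soc. 125 (1997).

[Ke] M. Keane, *Generalized Morse sequences*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 10 (1968), 335–353.

[K] J. Kellendonk, *On non-tameness of the Ellis semigroup*, arXiv:2403.07480.

[KY1] J. Kellendonk and R. Yassawi, *The Ellis semigroup of bijective substitutions*, Groups Geom. Dyn. 16 (2022), 29–73; arXiv:1908.05690.

[KY2] J. Kellendonk and R. Yassawi, *Corrigendum to "The Ellis semigroup of bijective substitutions"*, Groups Geom. Dyn. 19 (2025), 393–394.

[KY3] J. Kellendonk and R. Yassawi, *When is the Ellis semigroup a complete conjugacy invariant?*, arXiv:2605.29125.

[LM] M. Lemańczyk and M. K. Mentzen, *On metric properties of substitutions*, Compositio Math. 65 (1988), 241–263.

[S] P. Staynova, *The Ellis semigroup of certain constant length substitutions*, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2019.75; arXiv:1711.10484.
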